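\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\bar}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\renewcommand{\b}{\mathbf{b}}
\renewcommand{\c}{\mathbf{c}}
\renewcommand{\u}{\mathbf{u}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bom}{\boldsymbol{\omega}}
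\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Twisted Linnik and the covering exponent]
{A short proof that twisted Linnik gives the optimal covering
exponent for $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Browning, Kumaraswamy and Steiner deduced from a twisted form of
Linnik's conjecture that the covering exponent of $S^3$ is $\frac43$.
We give a short self-contained proof, which also sharpens their
asymptotic formula for the number of lattice points in a small cap.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $S^3(r)$ for the sphere of radius $r$ about the origin in $\RR^4$,
and put $S^3=S^3(1)$. When $r^2$ is an integer, the points $\x/r$ with
$\x\in S^3(r)\cap\ZZ^4$ form a finite subset of $S^3$, and one can ask how
large a gap they leave. By a \emph{cap} of radius $\ve$ we mean a set
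$\{\bom\in S^3:\|\bom-\bxi\|<\ve\}$ with $\bxi\in S^3$. Let $\lambda(r)$
be the largest volume of a cap that misses all of these points. In
connection with the design of quantum gates, Sarnak \cite{sarnak}
introduced the \emph{covering exponent}
\begin{equation}\label{eq:K}
K(S^3)=\limsup_{r\to\infty}
\frac{\log\#(S^3(r)\cap\ZZ^4)}{\log\left((\vol S^3)/\lambda(r)\right)}.
\end{equation}
Here $r^2$ runs over the positive integers whose $2$-adic valuation does
not exceed some fixed bound.

Sarnak proved that $\frac43\leq K(S^3)\leq 2$ and predicted that the
lower bound is the true value. Sardari \cite{S} gave a second proof of the
upper bound, using the $\delta$-method of Duke, Friedlander and Iwaniec
\cite{DFI} in the form due to Heath-Brown \cite{HB}. That method leads to
the Kloosterman sums
$$
S(m,n;q)=\sumstar_{a\bmod q}e_q(ma+n\bar a).
$$
Browning, Kumaraswamy and Steiner \cite{BKS} then showed that Sarnak's
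prediction follows from cancellation in the sum over $q$. Their hypothesis
is the following, which we state only for positive $m$ and $n$.

\begin{conjecture}[Twisted Linnik]\label{c:linnik}
Fix $B\geq1$, $\nu>0$ and a residue class $a\bmod k$. Uniformly for
$m,n\in\NN$, $X\geq1$ and real $\alpha$ with $|\alpha|\leq B$, one has
$$
\sum_{\substack{q\leq X\\ q\equiv a\bmod k}}\frac{S(m,n;q)}{q}\,
e\left(\frac{2\sqrt{mn}}{q}\alpha\right)\ll_{\nu,k,B}(mnX)^{\nu}.
$$
\end{conjecture}

Unconditional bounds for these sums are due to Sarnak and Tsimerman
\cite{ST} when $\alpha=0$, and to Steiner \cite{steiner} in general. The
purpose of this paper is to give a simpler proof of the main result of
\cite{BKS}.

\begin{theorem}[Browning--Kumaraswamy--Steiner]\label{t:main}
If Conjecture \ref{c:linnik} holds, then $K(S^3)=\frac43$.
\end{theorem}

We need the conjecture only for $k=4$ and $B=2$. As in \cite{BKS}, the
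theorem comes from an asymptotic formula for a smoothed count of points in
a cap. Our version, Theorem \ref{t:count}, retains only one of the three
error terms in \cite[Thm.~2.1]{BKS}, and it does not require $4\mid r^2$.

The obstacle to applying Conjecture \ref{c:linnik} is that each
Kloosterman sum arrives multiplied by an oscillatory integral which
varies rapidly with $q$. In \cite{BKS} the moduli and frequencies are
divided into three ranges. Each has its own estimate for the integral,
and one of them calls for a stationary phase expansion of arbitrary
order.

We avoid this by parametrising the arc around $a/q$ as
$$
\frac aq+\frac1{2qs},
$$
and summing over $q$ before integrating over $s$. For fixed $s$, completing
a square writes the oscillatory integral \emph{exactly} as a product of
three factors. The first is $q^2s^2$, which together with the Jacobian
produces the weight $1/q$ in the conjecture. The second is a twist of the
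shape allowed by the conjecture. The third is a solution of the free
Schr\"odinger equation in $\RR^4$, evaluated at a point independent of $q$
and at a time proportional to $q$. Such a solution and its time derivative
decay like $t^{-2}$, so the third factor has bounded variation in $q$. One
partial summation then treats all moduli at once. The arcs themselves come
from a theta function identity, so that no estimates from the
$\delta$-method need to be quoted. Weil's bound is not used either.

\begin{remark}
The plan of the proof comes from earlier work. Dissecting the circle at
order about $\ve r$ for a cap of radius $\ve$, and confining the dual
variables to a thin tube, are ideas of Sardari \cite{S}. The reduction to
twisted sums of Kloosterman sums, with Gauss sum evaluations like those in
\S\ref{s:sum}, is from \cite{BKS}. Lemma \ref{lem:farey} is an explicit
variant of the $\delta$-method in the form given by Marmon and Vishe
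\cite[Prop.~1.2]{MV}. It amounts to writing the constant function as an
incomplete Eisenstein series, a device that underlies Nelson's method
\cite{nelson} for computing Petersson inner products. Lemma
\ref{lem:U} is the standard dispersive estimate for the Schr\"odinger
equation; a related bound appears in \cite[Lemma 3.1]{HBP}. None of the
results of these papers is used in the proof.
\end{remark}

\section{Preliminaries}

\subsection{Overview}\label{s:overview}

Let $N\in\NN$, $r=\sqrt N$ and $F(\x)=\|\x\|^2$. Jacobi's four-square
theorem states that
\begin{equation}\label{eq:jacobi}
r_4(N):=\#\{\x\in\ZZ^4:F(\x)=N\}=8\sum_{d\mid N,\ 4\nmid d}d.
\end{equation}
Fix a Schwartz function $W$ on $\RR^4$. Given $\bxi\in S^3$ and $\ve>0$,
put
$$
w(\x)=W\left(\frac{\x-\bxi}{\ve}\right),\qquad
\Sigma(w)=\sum_{\substack{\x\in\ZZ^4\\ F(\x)=N}}w(\x/r).
$$
We write $\mathrm{d}\bom$ for the surface measure on $S^3$, of total mass
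$2\pi^2$.

\begin{theorem}\label{t:count}
Suppose that Conjecture \ref{c:linnik} holds, and let $\delta>0$. For all
$N\in\NN$, all $\bxi\in S^3$ and all $\ve$ with
$N^{-1/2}\leq\ve\leq N^{-\delta}$, we have
$$
\Sigma(w)=\frac{r_4(N)}{2\pi^2}\int_{S^3}w(\bom)\d\bom
+O\left(\ve N^{\frac12+\delta}\right).
$$
The implied constant depends only on $\delta$ and on bounds for finitely
many Schwartz seminorms of $W$.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{t:main}]
For the integers $N=r^2$ allowed in \eqref{eq:K}, formula
\eqref{eq:jacobi} gives $N\ll r_4(N)\ll N\log 2N$. It is therefore enough
to show that $\lambda(r)=N^{-3/4+o(1)}$.

Choose $W\geq0$, supported in $\|\z\|<1$ and equal to $1$ for
$\|\z\|\leq\frac12$. Take $\ve=N^{-1/4+\delta}$ with
$0<\delta\leq\frac18$. The main term in Theorem \ref{t:count} is
$\gg N^{1/4+3\delta}$ and the error term is $O(N^{1/4+2\delta})$. So for
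large $N$ every cap of radius $\ve$ contains one of the points $\x/r$,
and $\lambda(r)\ll N^{-3/4+3\delta}$.

The lower bound is Sarnak's ``big hole''. Let $r\geq4$, and choose
$\y=(y_1,\y')\in S^3(r)$ with $y_1=\lfloor r\rfloor-\frac12$, so that
$\|\y'\|^2<3r$. Suppose that $\x=(x_1,\x')\in S^3(r)$ satisfies
$\|\x-\y\|<\frac1{10}\sqrt r$. Then $\|\x'\|,\|\y'\|\leq2\sqrt r$ and
$x_1+y_1\geq r$, whence
$$
|x_1-y_1|=\frac{\bigl|\|\x'\|^2-\|\y'\|^2\bigr|}{x_1+y_1}\leq\frac25.
$$
Thus $x_1\notin\ZZ$. The cap of radius $\frac1{10}N^{-1/4}$ about $\y/r$
is therefore empty, and $\lambda(r)\gg N^{-3/4}$.
\end{proof}

This empty cap also shows that, when $\ve\asymp N^{-1/4}$, the error term
in Theorem \ref{t:count} is sharp up to the factor $N^\delta$.

\begin{remark}
Theorem \ref{t:count} contains \cite[Thm.~2.1]{BKS}, which asserts for
$4\mid N$ and $N^{-1/2}\leq \ve\leq1$ that
$$
\Sigma(w)=\tfrac12\ve^3N\sigma_\infty\mathfrak S+
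O_\delta\left(\ve^4N^{1+\delta}+\ve^{\frac52}N^{\frac34+\delta}
+\ve N^{\frac12+\delta}\right).
$$
The weight there is built from a bump function $w_0$. Since
$2\bxi.(\bom-\bxi)=-\|\bom-\bxi\|^2$ on $S^3$, it agrees on $S^3$ with
ours for $W(\z)=w_0(\|\z\|)w_0(-\|\z\|^2)$. The singular series satisfies
$\pi^2N\mathfrak S=r_4(N)$, by \eqref{eq:series} below. The quantity
$\ve^3\sigma_\infty$ is the integral of $w$ after projection to the tangent
space at $\bxi$, so it equals $\int_{S^3}w+O(\ve^5)$. This settles the range
$\ve\leq N^{-\delta/5}$. For larger $\ve$ the first error term is at
least $N^{1+\delta/5}$, and the assertion is trivial.

If this $W$ is not smooth at $\0$, cut it smoothly into shells
$\|\z\|\asymp2^{-j}$. After rescaling, the pieces have bounded
seminorms. Theorem \ref{t:count} applies to each with $2^{-j}\ve$ in place
of $\ve$, as long as $2^{-j}\ve\geq N^{-1/2}$, and the errors form a
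geometric series. The remaining central piece contributes $O(1)$ to each
side.
\end{remark}

\subsection{Notation}

We put $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$, and we normalise the
Fourier transform by $\hat f(\y)=\int f(\x)e(-\x.\y)\d\x$. A star
restricts a sum to residues coprime to the modulus, and a bar denotes the
inverse of such a residue. Implied constants may depend on $\delta$ and
$W$ in the manner stated in Theorem \ref{t:count}. Set
\begin{equation}\label{eq:parameters}
H=\ve r,\qquad \eta=\frac{\delta}{20},\qquad L=N^\eta,\qquad
Q=\frac{H}{L^3}.
\end{equation}
Thus $H\geq1$, and the error term we are aiming for is $O(HL^{20})$.
Theorem \ref{t:count} is trivial for bounded $N$, so we may assume that
$L\geq2$. The hypothesis on $\ve$ then gives $\delta\leq\frac12$ and
\begin{equation}\label{eq:LH}
LH\leq r/2.
\end{equation}

\subsection{Setting up the circle method}

For $\rho>0$, $q\in\NN$ and $\beta\in\RR$, define
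$$
p(\rho)=\sum_{d\in\ZZ\setminus\{0\}}(-1)^{d+1}e^{-\pi d^2\rho^2/2},
\qquad
p_q(\beta)=p\left(\frac qQ\sqrt{1+Q^4\beta^2}\right).
$$
Poisson summation gives
$1-p(\rho)=\sqrt2\rho^{-1}\sum_{k\in\ZZ}e^{-2\pi(k+1/2)^2/\rho^2}$. Using
this for $\rho\leq1$ and the definition for $\rho\geq1$, we see that
\begin{equation}\label{eq:p}
|p(\rho)|+|p'(\rho)|\ll e^{-\rho^2},\qquad 1-p(\rho)\ll\min\{1,\rho\}.
\end{equation}
The functions $p_q$ provide a smooth Farey dissection.

\begin{lemma}\label{lem:farey}
For every $Q>0$ and $\theta\in\RR$, we have
$$
\sum_{q=1}^\infty\ \sum_{\substack{a\in\ZZ\\(a,q)=1}}
p_q\left(\theta-\frac aq\right)=1-p(Q).
$$
\end{lemma}

\begin{proof}
The lattice $\Lambda=\{(q/Q,\,Q(q\theta-a)):q,a\in\ZZ\}$ has covolume $1$
in $\RR^2$, so its dual is $\Lambda$ rotated through a right angle. Put
$g(\rho)=e^{-\pi\rho^2/2}-2e^{-2\pi\rho^2}$. As radial functions on $\RR^2$,
the two Gaussians here are Fourier transforms of each other. Poisson
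summation therefore gives $\sum_{\v\in\Lambda}g(\|\v\|)=0$. Since
$g(0)=-1$, the non-zero vectors contribute $1$.

Group these vectors according to the line that they span. As
$\sum_{d\neq0}g(d\rho)=p(\rho)$, we obtain $\sum p(\|\v\|)=1$, where $\v$
now runs over the primitive vectors of $\Lambda$ up to sign. These
correspond to $(q,a)=(0,1)$, which contributes $p(Q)$, and to the coprime
pairs with $q\geq1$.
\end{proof}

Multiply this identity by $w(\x/r)e(\theta(F(\x)-N))$, integrate over
$0\leq\theta\leq1$, and sum over $\x\in\ZZ^4$. The right side becomes
$(1-p(Q))\Sigma(w)$. On the left we put $\theta=a/q+\beta$, and apply Poisson
summation to each residue class $\x\equiv\b\bmod q$. Since
$p(Q)\Sigma(w)\ll Q^{-4}H^4=L^{12}$, the outcome is
\begin{equation}\label{eq:start}
\Sigma(w)=\sum_{q=1}^\infty\int_\RR p_q(\beta)
\sum_{\c\in\ZZ^4}q^{-4}S_q(\c)J(\beta,\c/q)\d\beta+O(L^{12}),
\end{equation}
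where
\begin{align*}
S_q(\c)&=\sumstar_{a\bmod q}\ \sum_{\b\bmod q}
e_q\bigl(a(F(\b)-N)+\b.\c\bigr),\\
J(\beta,\y)&=\int_{\RR^4}w(\x/r)\,e\bigl(\beta(F(\x)-N)-\y.\x\bigr)\d\x.
\end{align*}
We evaluate $S_q(\c)$ in \S\ref{s:sum} and $J(\beta,\c/q)$ in
\S\ref{s:integral}. Theorem \ref{t:count} is proved in \S\ref{s:final}.

\section{From Gauss sums to Kloosterman sums}\label{s:sum}

We use Gauss's result that, for $(a,q)=1$, the fourth power of
$\sum_{b\bmod q}e_q(ab^2)$ is $q^2$ when $q$ is odd and $-4q^2$ when
$4\mid q$.

\begin{lemma}\label{lem:gauss}
Let $\c\in\ZZ^4$ and $n=F(\c)$. Then
$$
S_q(\c)=\begin{cases}
(-1)^{N+n}q^2S(N,n;2q)&\text{if $q$ is odd},\\
-4q^2S(N,n/4;q)&\text{if $q$ is even and all $c_i\equiv q/2\bmod 2$},\\
0&\text{otherwise}.
\end{cases}
$$
In particular $|S_q(\c)|\leq4q^3$.
\end{lemma}

\begin{proof}
Let $G=\sum_{\b\bmod q}e_q(aF(\b)+\b.\c)$. For odd $q$, completing the
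square gives $G=q^2e_q(-\bar{4a}\,n)$, so that
$S_q(\c)=q^2S(N,\bar4n;q)$. The first case follows because
$$
S(N,n;2q)=S(N,n;2)S(\bar2N,\bar2n;q)=(-1)^{N+n}S(N,\bar4n;q).
$$

For even $q$, the shift $b_i\mapsto b_i+q/2$ multiplies $G$ by
$(-1)^{c_i+q/2}$. We may thus assume that all $c_i\equiv q/2\bmod2$, so
that $4\mid n$, and it suffices to prove that $G=-4q^2e_q(-\bar an/4)$. If
$4\mid q$, then $\c$ is even and we complete the square again. If $q=2v$
with $v$ odd, the Chinese remainder theorem gives
$G=2^4v^2e_v(-\bar{8a}\,n)$. Here $n/4$ is odd, and so
$e_v(-\bar{8a}\,n)=-e_q(-\bar an/4)$.
\end{proof}

Conjecture \ref{c:linnik} enters only through the next lemma.

\begin{lemma}\label{lem:linnik}
Suppose that Conjecture \ref{c:linnik} holds. For $\c\neq\0$,
$|\alpha|\leq2$, $X\geq1$ and $\nu>0$, we have
$$
\sum_{q\leq X}q^{-3}S_q(\c)\,e_q(-r\|\c\|\alpha)\ll_\nu(NF(\c)X)^\nu.
$$
\end{lemma}

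\begin{proof}
With $n=F(\c)$, we have
$$
\frac{r\|\c\|}{q}=\frac{2\sqrt{Nn}}{2q}=\frac{2\sqrt{N\cdot n/4}}{q}.
$$
By Lemma \ref{lem:gauss}, the odd $q$ contribute $\pm2$ times the sum in
the conjecture for the pair $(N,n)$, over moduli $2q\equiv2\bmod4$. The
even $q$ contribute either nothing, or $-4$ times the sum for the pair
$(N,n/4)$ over a single class modulo $4$.
\end{proof}

Now take $\c=\0$. By Lemma \ref{lem:gauss}, $q^{-2}S_q(\0)$ is $1$, $0$ or
$-4$ times the Ramanujan sum $c_q(N)=\sum_{d\mid(q,N)}d\mu(q/d)$, according
as $q$ is odd, $2\,\|\,q$ or $4\mid q$. Since $|c_q(N)|\leq(q,N)$, we have
\begin{equation}\label{eq:S0}
q^{-4}S_q(\0)\ll(q,N)\,q^{-2}.
\end{equation}
The singular series $\mathfrak S=\sum_{q\geq1}q^{-4}S_q(\0)$ thus converges
absolutely, and multiplicativity gives
$$
\mathfrak S=\Bigl(1-4\sum_{k\geq2}4^{-k}c_{2^k}(N)\Bigr)\cdot
\frac8{\pi^2}\sum_{d\mid N,\ 2\nmid d}\frac1d .
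$$
The first factor is $1$ for odd $N$, and it is $3\cdot2^{-j}$ when
$2^j\,\|\,N$ with $j\geq1$. Comparing with \eqref{eq:jacobi}, we recover the
classical identity
\begin{equation}\label{eq:series}
\pi^2N\mathfrak S=r_4(N).
\end{equation}

\section{The oscillatory integrals}\label{s:integral}

For $t\neq0$ and $\u\in\RR^4$, let
\begin{equation}\label{eq:U}
U(t,\u)=t^{-2}\int_{\RR^4}W(\z)\,e\left(\frac{\|\z-\u\|^2}{2t}\right)\d\z.
\end{equation}
By Fresnel's formula, the Fourier transform of $e(\|\z\|^2/2t)$ on $\RR^4$
is $-t^2e(-t\|\y\|^2/2)$. Hence we also have
\begin{equation}\label{eq:U'}
U(t,\u)=-\int_{\RR^4}\hat W(\y)\,e\left(\u.\y-\tfrac12t\|\y\|^2\right)\d\y.
\end{equation}

\begin{lemma}\label{lem:U}
Put $\kappa=\|\u\|/(1+|t|)$. For any $A\geq0$, we have
$$
|U(t,\u)|+|\partial_tU(t,\u)|\ll_A(1+|t|)^{-2}(1+\kappa)^{-A}.
$$
In particular, the supremum and the total variation of $t\mapsto U(t,\u)$
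are both $O(1/(1+\|\u\|))$.
\end{lemma}

\begin{proof}
The Fourier transform preserves bounded subsets of the Schwartz space. For
$|t|\leq1$ the functions $\hat W(\y)e(-t\|\y\|^2/2)$ form such a subset, so
\eqref{eq:U'} gives $U\ll_A(1+\|\u\|)^{-A}$. For $|t|\geq1$ the functions
$W_t(\z)=W(\z)e(\|\z\|^2/2t)$ form such a subset, so \eqref{eq:U} gives
$$
|U(t,\u)|=t^{-2}|\hat W_t(\u/t)|\ll_At^{-2}(1+\|\u\|/|t|)^{-A}.
$$
This proves the bound for $U$. By \eqref{eq:U'}, $\partial_tU$ is obtained
from $U$ on replacing $W$ by $\frac i{4\pi}\Delta W$, so it obeys the same
bound. For the last assertion take $A=2$, when the bound reads
$(1+|t|+\|\u\|)^{-2}$, and integrate over $t$.
\end{proof}

The next identity takes the place of stationary phase.

\begin{lemma}\label{lem:J}
For $q\in\NN$, $\c\in\ZZ^4$ and real $s\neq0$, put
\begin{equation}\label{eq:tu}
t=\frac{qs}{H^2},\qquad \u=\frac{s\c-r\bxi}{H}.
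\end{equation}
Then
$$
J\left(\frac1{2qs},\frac{\c}{q}\right)
=q^2s^2\,e_q\left(-\frac{r^2+s^2\|\c\|^2}{2s}\right)U(t,\u).
$$
\end{lemma}

\begin{proof}
Substitute $\x=r\bxi+H\z$, so that $w(\x/r)=W(\z)$ and
$\x-s\c=H(\z-\u)$. The phase in $J$ is
$$
\frac{\|\x-s\c\|^2-r^2-s^2\|\c\|^2}{2qs}
=\frac{\|\z-\u\|^2}{2t}-\frac{r^2+s^2\|\c\|^2}{2qs},
$$
and $H^4t^2=q^2s^2$.
\end{proof}

If $\beta=1/(2qs)$, then $1/t=2H^2\beta$. The two lemmas therefore give
\begin{equation}\label{eq:J0}
J(\beta,\0)\ll\frac{H^4t^2}{(1+|t|)^2}\leq\frac{H^4}{(1+H^2|\beta|)^2}.
\end{equation}

\section{Completing the proof}\label{s:final}

Let $M$ and $E$ be the contributions to \eqref{eq:start} from $\c=\0$ and
from $\c\neq\0$, respectively. Theorem \ref{t:count} follows at once from
\eqref{eq:start} and Lemmas \ref{lem:M} and \ref{lem:E} below.

\subsection{The main term}

\begin{lemma}\label{lem:M}
We have
$\displaystyle M=\frac{r_4(N)}{2\pi^2}\int_{S^3}w(\bom)\d\bom+O(HL^5)$.
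\end{lemma}

\begin{proof}
Since $Q\leq H$, it follows from \eqref{eq:p} that
$$
1-p_q(\beta)\ll\left(\frac qQ(1+H^2|\beta|)\right)^{1-\eta}.
$$
By \eqref{eq:S0} and \eqref{eq:J0}, replacing $p_q(\beta)$ by $1$ changes
$M$ by
$$
\ll\frac{H^4}{Q^{1-\eta}}\sum_{q=1}^\infty\frac{(q,N)}{q^{1+\eta}}
\int_\RR\frac{\mathrm{d}\beta}{(1+H^2|\beta|)^{1+\eta}}
\ll\frac{H^2}{Q^{1-\eta}}\sum_{d\mid N}1\ll HL^5.
$$
We are left with $\mathfrak S\int_\RR J(\beta,\0)\d\beta$. In polar
coordinates,
$$
J(\beta,\0)=\int_0^\infty f(y)e(\beta(y-N))\d y,\qquad
f(y)=\frac y2\int_{S^3}w(\sqrt y\,\bom/r)\d\bom.
$$
Fourier inversion, which is valid by \eqref{eq:J0}, shows that
$\int_\RR J(\beta,\0)\d\beta=f(N)$. Now apply \eqref{eq:series}.
\end{proof}

\subsection{The error term}

\begin{lemma}\label{lem:E}
If Conjecture \ref{c:linnik} holds, then $E\ll HL^{17}$.
\end{lemma}

\begin{proof}
Substitute $\beta=1/(2qs)$, so that
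$|\mathrm{d}\beta|=\mathrm{d}s/(2qs^2)$. Lemma \ref{lem:J} gives
\begin{equation}\label{eq:E}
E=\frac12\sum_{\c\neq\0}\int_\RR\ \sum_{q=1}^\infty
q^{-3}S_q(\c)\,e_q(-r\|\c\|\alpha)\,p(\rho)\,U(t,\u)\d s,
\end{equation}
where $t$ and $\u$ are as in \eqref{eq:tu}, and
$$
\alpha=\frac12\left(\frac r{s\|\c\|}+\frac{s\|\c\|}{r}\right),\qquad
\rho=\sqrt{\frac{q^2}{Q^2}+\frac{Q^2}{4s^2}}.
$$
Note that $\alpha$ and $\u$ do not depend on $q$. The rearrangement is
justified by absolute convergence, which we check in the first step.

\medskip
\noindent\emph{Truncation.}
The quantity $\kappa$ in Lemma \ref{lem:U} is
$$
\kappa=\frac{\|s\c-r\bxi\|}{H+q|s|/H}
=\frac{\|\c-r\bxi/s\|}{H/|s|+q/H}.
$$
The last denominator is at most $3L^3\rho$. Hence, for fixed $q$ and $s$,
$$
\sum_{\c\in\ZZ^4}(1+\kappa)^{-5}\ll L^{12}(1+\rho)^4.
$$
By \eqref{eq:p} and Lemmas \ref{lem:gauss} and \ref{lem:U}, every summand
in \eqref{eq:E} is
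$$
\ll_A\frac{H^4}{q^2s^2}(1+\rho)^{-6-A}(1+\kappa)^{-5-A}.
$$
Since $\rho\geq Q/(2|s|)$, the terms with $\max\{\rho,\kappa\}>L$
contribute
$$
\ll_AL^{12-A}H^4\sum_{q=1}^\infty\frac1{q^2}
\int_\RR\frac{\mathrm{d}s}{(|s|+Q/2)^2}\ll L^{15-A}H^3,
$$
which is $O(1)$ for $A=15+2/\eta$. The same computation with $A=0$, applied
to all the terms, proves absolute convergence.

If $\rho\leq L$ and $\kappa\leq L$, then $q\leq QL=H/L^2$ and $s$ lies in
$$
\mathcal I(\c)=\left\{s\in\RR:\ |s|\geq\frac Q{2L},\quad
\|s\c-r\bxi\|\leq LH+\frac{|s|}L\right\}.
$$
At a cost of $O(1)$, we may therefore restrict \eqref{eq:E} to $q\leq QL$
and $s\in\mathcal I(\c)$.

\medskip
\noindent\emph{The sum over $q$.}
Let $\c\neq\0$ and $s\in\mathcal I(\c)$. By \eqref{eq:LH} and the
inequalities $L\geq2$ and $\|\c\|\geq1$, we have
$\|s\c-r\bxi\|\leq\frac12r+\frac12\|s\c\|$. It follows that
\begin{equation}\label{eq:size}
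r/3\leq\|s\c\|\leq3r,
\end{equation}
and so $|\alpha|\leq\frac53$. Moreover $\|\c\|\leq6rL/Q=6L^4/\ve\leq6N$.
Lemma \ref{lem:linnik} with $\nu=\eta/4$ now shows that
$$
\sum_{q\leq X}q^{-3}S_q(\c)\,e_q(-r\|\c\|\alpha)\ll L\qquad(X\leq QL).
$$
Regard $q$ as a real variable. Both $\rho$ and $t$ are monotonic in $q$, and
$\u$ is constant. By \eqref{eq:p} and Lemma \ref{lem:U}, the supremum and
the total variation of $q\mapsto p(\rho)U(t,\u)$ are therefore
$O(1/(1+\|\u\|))$. Partial summation bounds the truncated sum over $q$ in
\eqref{eq:E} by
$$
O\left(\frac L{1+\|\u\|}\right).
$$

\medskip
\noindent\emph{The integral over $s$ and the sum over $\c$.}
Put $y=\|s\c\|$. Then $\|\u\|\geq|y-r|/H$, and \eqref{eq:size} gives
$$
\int_{\mathcal I(\c)}\frac{\mathrm{d}s}{1+\|\u\|}
\leq\frac2{\|\c\|}\int_0^{3r}\frac{\mathrm{d}y}{1+|y-r|/H}
\ll\frac{H\log N}{\|\c\|}.
$$
Let $\mathcal C$ be the set of $\c\neq\0$ for which $\mathcal I(\c)$ is
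non-empty. If $s\in\mathcal I(\c)$, then
$$
\|\c-r\bxi/s\|\leq\frac{LH}{|s|}+\frac1L\leq3L^5,
$$
so $\mathcal C$ lies within distance $3L^5$ of the line $\RR\bxi$. For
$T\geq1$, the unit cubes centred at those $\c\in\mathcal C$ with
$\|\c\|\leq T$ fit inside a cylinder of radius $3L^5+1$ and length $2T+2$.
There are thus $O(L^{15}T)$ such $\c$. As $\|\c\|\leq6N$ on $\mathcal C$, a
dyadic decomposition gives
$\sum_{\c\in\mathcal C}\|\c\|^{-1}\ll L^{15}\log N$. Altogether,
$$
E\ll1+HL^{16}(\log N)^2\ll HL^{17}.\qedhere
$$
\end{proof}

This completes the proof of Theorem \ref{t:count}, and with it the proof of
Theorem~\ref{t:main}.

\end{document}
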